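# Coupled Ablowitz–Ladik Lattices and the Toda Equation (Which Couplings Are Integrable)

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider multi-component lattices of Ablowitz–Ladik type with an arbitrary cubic coupling. Such a lattice has a nondegenerate higher symmetry if and only if the coupling satisfies a short list of identities, and it then has an infinite commuting hierarchy. For phase-invariant couplings with nondegenerate trace form we solve these identities. Only the discrete coupled nonlinear Schrödinger equation and the matrix Ablowitz–Ladik lattice occur. Among them, the complex-time construction of the 2-dimensional Toda equation is consistent exactly for the matrix lattice.

## 1 Introduction

The envelope of a light pulse in a Kerr medium obeys the nonlinear Schrödinger (NLS) equation. Several interacting modes obey a system
$$
i\psi_\tau+\psi_{xx}+\Gamma(\psi)\psi=0, \tag{1.1}
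$$
where the matrix $\Gamma(\psi)$ is bilinear in $\psi$ and $\bar\psi$. Only exceptional couplings are integrable [1, 2]. They include the Fordy–Kulish systems [3], and Svinolupov characterized them by Jordan pairs [4]. There is a similar theorem for modified KdV systems [5].

The Ablowitz–Ladik lattice [6] is an integrable discretization of the NLS equation. Its general multi-component form is
$$
\dot\phi_n=i\bigl(1+\Gamma_+(\phi_n)\bigr)\phi_{n+1}+i\bigl(1+\Gamma_-(\phi_n)\bigr)\phi_{n-1}-2i\phi_n,\qquad \phi_n\in\mathbb C^l, \tag{1.2}
$$
with two matrices $\Gamma_\pm$ of the same kind as $\Gamma$. The case $\Gamma_\pm=\kappa|\phi|^2$ is the discrete coupled NLS (DCNS) equation. Hisakado [7] combined it with a dual equation and obtained the 2-dimensional Toda equation in complex conjugate times. He inferred the integrability of the DCNS equation, of its bright–dark and Hirota variants, and of the couplings $\kappa\sum g_{jk}\phi^{(j)}\bar\phi^{(k)}$ with a symmetric 0–1 matrix $g$. Lax pairs were later found by Tsuchida, Ujino and Wadati [8].

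A second known family is the matrix Ablowitz–Ladik lattice [9, 10]. It has no Hermitian conjugation reduction, and Tsuchida's discretization of the matrix NLS equation, which has one, is rational [11]. Classification results exist for scalar lattices [12] and for lattices built from scalar products [13] or from one associative product [14]. Jordan-type lattices without linear terms were constructed in [15]. To our knowledge, no necessary and sufficient condition for an arbitrary coupling has been given.

In this paper we give such a condition for any number of components, which is a lattice counterpart of Svinolupov's theorem. In §2 we compute the second flow of the general lattice. In §3 we prove the integrability criterion (Theorem 1). In §4 we list the nondegenerate integrable couplings (Theorem 2) and apply the list to (1.2). In §5 we determine when the dual equation is compatible with the lattice (Theorem 3). Section 6 contains closing remarks.

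## 2 The Coupled Lattice and Its Second Flow

Let $V$ be a finite-dimensional complex vector space. Let $P(u,v),Q(u,v)\in\operatorname{End}V$ be symmetric and bilinear, and write $P(u)=P(u,u)$, $Q(u)=Q(u,u)$. We consider
$$
\dot u_n=A(u_n)u_{n+1}-B(u_n)u_{n-1},\qquad A=1+Q,\quad B=1+P. \tag{2.1}
$$
Equation (1.2) takes this form under $\phi_n=(-i)^ne^{-2i\tau}q_n$, where $\tau$ is the time. Here $u=(q,r)$ with $r=\bar q$, and $Q=\operatorname{diag}(\Gamma_+,\bar\Gamma_+)$, $P=\operatorname{diag}(\Gamma_-,\bar\Gamma_-)$. We then treat $q$ and $r$ as independent.

Let $f$ be the right side of (2.1) at $n=0$, and let $T$ be the shift. We put $[F,G]=G_*F-F_*G$, where $F_*$ is the Fréchet derivative. A *symmetry* is a function $g(u_{-k},\dots,u_k)$, analytic near the origin, with $[f,g]=0$. It is a *nondegenerate higher symmetry* if $k\ge2$ and $\partial g/\partial u_k$ is invertible at the origin. We call the lattice *integrable* if it has one.

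The *mirror image* of a formula is obtained by $u_n\leftrightarrow u_{-n}$, $P\leftrightarrow Q$. We introduce
$$
\{x,y,z\}=Q(x,y)z+Q(z,y)x-P(x,z)y,\qquad D(u)=Q(u)u-P(u)u,
$$
and denote the mirror image of $\{\,,\,,\}$ by $\{\,,\,,\}'$. The following identities will turn out to be the integrability condition:
$$
Q(u,Q(u)v)=Q(u)Q(u,v),\qquad Q(u,P(u)v)=Q(u,v)Q(u), \tag{I}
$$
$$
Q(u)\{x,y,z\}=\{Q(u)x,y,z\}-\{x,P(u)y,z\}+\{x,y,Q(u)z\}, \tag{II}
$$
$$
Q(u)P(u,v)u=P(u,v)P(u)u. \tag{III}
$$
**Each label includes the mirror image of the identity.** For example, all of them hold for
$$
Q(u)v=vu^2,\qquad P(u)v=u^2v \tag{2.2}
$$
in an associative algebra, where $\{x,y,z\}=\frac12(xyz+zyx)$.

We write $a,b,c$ for $u_{-1},u_0,u_1$, and $A_n=A(u_n)$, $B_n=B(u_n)$, $A=A_0$, $B=B_0$. Our candidate for the second flow is
$$
\begin{aligned}
h&=AA_1u_2+G(c,b,a)-BB_{-1}u_{-2},\\
G&=A\{c,b,c\}+2Q(a,b)Ac-2P(b,c)Ba-B\{a,b,a\}'+D(b).
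\end{aligned} \tag{2.3}
$$
We compute $[f,h]$ assuming (I). This assumption is used only in terms of degree at least five, so $[f,h]$ has no lower terms for any coupling.

Identity (I) says that
$$
Q(b,Av)=AQ(b,v),\quad Q(b,Bv)=Q(b,v)A,\quad P(b,Bv)=BP(b,v),\quad P(b,Av)=P(b,v)B. \tag{2.4}
$$
Hence $\dot A_n=A_n\Sigma_{n+1}-\Sigma_nA_n$, where $\Sigma_n=2Q(u_{n-1},u_n)$. With $w=A_1u_2$, the terms containing $u_2$ or $u_3$ in both $\dot h$ and $f_*h$ are
$$
AA_1\bigl(A_2u_3+\{u_2,c,u_2\}\bigr)+2A\{c,b,w\}-2P(b,w)Ba .
$$
They cancel, and so do their mirror images. Denoting directional derivatives of $G$ by $G_c[\,\cdot\,]$ and so on, we are left with
$$
\begin{aligned}
[f,h]={}&-AA_1c-BB_{-1}a-G_c[B_1b]+G_b[Ac-Ba]+G_a[A_{-1}b]-AG(0,c,b)\\
&+AB_1Ba+BA_{-1}Ac+BG(b,a,0)-2Q(b,G)c+2P(b,G)a .
\end{aligned} \tag{2.5}
$$
This is $R_{10}+R_{21}+R_{30}$ plus the mirror image, where $R_{jk}$ has degree $j$ in $c$ and degree $k$ in $a$.

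**The term $R_{10}$.** By (I) we have $Q(b,D(b))=0$ and
$$
D_b[Ac]=2AQ(b,c)b-2P(b,c)Bb+(A-B)Ac .
$$
Therefore
$$
\begin{aligned}
R_{10}&=P(b)Ac-2A\{c,b,b\}+D_b[Ac]+2Q(b)Ac-2P(b,c)Bb+A\{b,c,b\}'\\
&=4\bigl(Q(b)P(b,c)b-P(b,c)P(b)b\bigr).
\end{aligned}
$$
Its vanishing is (III).

**The term $R_{21}$.** Collecting terms with (2.4) gives
$$
\begin{aligned}
R_{21}={}&2Q(a,Ac)Ac+AP(c)Ba-A\{c,Ba,c\}\\
&+4\bigl[Q(b,P(b,c)Ba)-Q(b,Q(a,b)Ac)\bigr]c\\
&+2\bigl[2P(b,Q(b,c)c)-P(Ac,c)-2P(b,c)^2\bigr]Ba .
\end{aligned}
$$
We differentiate the first two relations of (2.4) with respect to $b$ in a direction $x$:
$$
Q(x,Av)+2Q(b,Q(b,x)v)=2Q(b,x)Q(b,v)+AQ(x,v), \tag{2.6a}
$$
$$
Q(x,Bv)+2Q(b,P(b,x)v)=2Q(b,v)Q(b,x)+Q(x,v)A. \tag{2.6b}
$$
Subtract (2.6a) at $(x,v)=(Ba,c)$ from (2.6b) at $(x,v)=(Ac,a)$. This shows that the first bracket is $\frac12\bigl(Q(Ac,a)A-AQ(Ba,c)\bigr)$. The mirror image of (2.6b) at $(x,v)=(Ac,c)$ shows that the second bracket times $B$ is $-P(Ac)$. Thus
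$$
R_{21}=2\{Ac,a,Ac\}-2A\{c,Ba,c\}.
$$
The vanishing of its quintic part is (II), because the braces are symmetric in their outer arguments.

The remaining part, of degree seven, is $2\{Q(b)c,a,Q(b)c\}-2Q(b)\{c,P(b)a,c\}$. It also vanishes by (II). Indeed, polarize (II) in $u$ and use $Q(b,Q(b)b)=Q(b)^2$ and $P(b,Q(b)b)=P(b)^2$. Then (II) holds with $Q(b)^2,P(b)^2$ in place of $Q(b),P(b)$. Let $\xi,\eta,\zeta$ denote the actions of $Q(b),P(b),Q(b)$ on the three arguments of the braces. We obtain $(\xi-\eta+\zeta)^2=\xi^2-\eta^2+\zeta^2$ on the braces. This is $\xi\zeta=\eta(\xi-\eta+\zeta)$, as required.

**The term $R_{30}$.** We abbreviate $Q(x,y)$ to $Q_{xy}$ and $P(x,y)$ to $P_{xy}$. We find $R_{30}=A\rho$ with
$$
\begin{aligned}
\rho&=2Q_{bc}\{c,b,c\}-2\{c,b,P_{cc}b\}+\{c,Q_{bb}c,c\}+P_{cc}\{b,c,b\}'-2Q(b,\{c,b,c\})c\\
&=4Q_{bc}^2c-4Q_{bc}P_{cc}b+4P_{cc}P_{bc}b-2P_{cc}Q_{bb}c+2Q(c,Q_{bb}c)c-4Q(b,Q_{bc}c)c .
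\end{aligned}
$$
The following two expressions vanish by (II):
$$
\begin{aligned}
\Xi_1&=Q_{bc}\{c,b,c\}-2\{Q_{bc}c,b,c\}+\{c,P_{bc}b,c\}\\
&=2P(c,Q_{bc}c)b-P_{cc}P_{bc}b-Q_{bc}P_{cc}b+2Q(c,P_{bc}b)c-2Q(b,Q_{bc}c)c,\\
\Xi_2&=P_{cc}\{b,c,b\}'-2\{P_{cc}b,c,b\}'+\{b,Q_{cc}c,b\}'\\
&=2P(b,Q_{cc}c)b-2P_{bc}P_{cc}b+2Q(b,P_{cc}b)c-P_{cc}Q_{bb}c-Q_{bb}Q_{cc}c .
\end{aligned}
$$
Polarization of (I) gives
$$
P(b,Q_{cc}c)+2P(c,Q_{bc}c)=P_{bc}P_{cc}+2P_{cc}P_{bc},
$$
$$
Q(b,P_{cc}b)+2Q(c,P_{bc}b)=2Q_{bc}^2+Q_{bb}Q_{cc}=Q(c,Q_{bb}c)+2Q(b,Q_{bc}c).
$$
With these relations $\rho=4\Xi_1+2\Xi_2$, so $R_{30}$ gives no new condition.

We have proved the following.

**Lemma 1.** *Assume* (I). *The quintic part of $[f,h]$ vanishes if and only if* (II) *and* (III) *hold, and then $[f,h]=0$.*

## 3 Higher Symmetries

We now show that one higher symmetry of any order forces (I)–(III), and that these identities give a whole hierarchy. We use the symbolic representation of difference polynomials [16]. Examining resonances goes back to Zakharov and Schulman [2]. Building symmetries from a given one by a divisibility argument is the method of Sanders and Wang [17].

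Let $F^{(d)}$ denote the part of $F$ of degree $d$. For $F$ homogeneous of degree $d$, substitute $u_n=\sum_{i=1}^dz_i^nv_i$ and keep the part multilinear in the $v_i$. This is the *symbol* $\hat F$. The symbols are exactly the Laurent polynomials with values in $\operatorname{Hom}(V^{\otimes d},V)$ that are invariant under simultaneous permutations of the $z_i$ and $v_i$.

For a linear $g^{(1)}=C(T)u_0$, the bracket $[g^{(1)},F]$ has the symbol
$$
\Lambda\hat F=\sum_i\hat F\circ C(z_i)_i-C(Z)\hat F,\qquad Z=z_1\cdots z_d,
$$
where $C(z_i)_i$ acts on $v_i$. For $f^{(1)}=u_1-u_{-1}$, the operator $\Lambda$ is multiplication by
$$
\Omega_d=\sum_i(z_i-z_i^{-1})-(Z-Z^{-1}).
$$
In particular $[f^{(1)},\cdot\,]$ is injective in every degree $d\ge2$. The total degrees of the monomials of $\Omega_d$ range from $-d$ to $d$.

**Lemma 2.** *Let $d\ge5$. Then $\Omega_d$ is irreducible. If $C(z)=\sum_{|j|\le k}C_jz^j$ with $k\ge2$ and $C_k$ invertible, then $\Omega_d$ divides $\Lambda\hat F$ only if it divides $\hat F$.*

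*Proof.* Put $Y=z_1\cdots z_{d-1}$ and $\theta=\sum_{i<d}(z_i-z_i^{-1})$. Then
$$
-z_d\Omega_d=(Y-1)z_d^2-\theta z_d+(Y-1)/Y .
$$
The irreducible polynomial $Y-1$ does not divide $\theta$. The discriminant $\theta^2-4(Y-1)^2/Y$ is not a square, since its part of highest total degree is $-4Y$. So $\Omega_d$ is irreducible.

It remains to find one zero of $\Omega_d$ at which $\det\Lambda\ne0$. Take
$$
z_1=\xi\varepsilon^{-3},\quad z_2=\eta\varepsilon^{-3},\quad z_3=z_4=\varepsilon,\quad z_5=\zeta\varepsilon,\quad z_i=1\ (i>5).
$$
Then $\varepsilon^3\Omega_d=\xi+\eta-\xi\eta\zeta+O(\varepsilon^2)$. For generic $\xi,\eta$ there is therefore a root $\zeta(\varepsilon)\to(\xi+\eta)/\xi\eta$ as $\varepsilon\to0$. Along it, $\varepsilon^{3k}\Lambda$ tends to an operator with eigenvalues
$$
\lambda_1\xi^k+\lambda_2\eta^k-\lambda_0(\xi+\eta)^k,
$$
where the $\lambda_j$ are eigenvalues of $C_k$. These are nonzero for generic $\xi,\eta$, because the coefficient of $\xi^{k-1}\eta$ is $-k\lambda_0$. ∎

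**Necessity.** Let $g$ be a nondegenerate higher symmetry. Since $f$ is odd, we may replace $g$ by its odd part. Put $h'=h^{(1)}+h^{(3)}$. Then $E=[f,h']$ is homogeneous of degree five, and the Jacobi identity gives $[f,[g,h']]=[g,E]$.

The bracket $[g,h']$ has no linear part. By the injectivity of $[f^{(1)},\cdot\,]$ it has no cubic part either, and so
$$
[f^{(1)},[g,h']^{(5)}]=[g^{(1)},E]. \tag{3.1}
$$
By Lemma 2, $\Omega_5$ divides $\hat E$. Thus there is $\tilde h=h'+\tilde h^{(5)}$ with $[f,\tilde h]=0$ modulo degree seven. Since $E$ depends only on $u_{-3},\dots,u_3$, the function $\tilde h$ depends only on $u_{-2},\dots,u_2$.

Put $H_j=\partial\tilde h/\partial u_j$ and $F_n=T^n(\partial f/\partial u_0)$. Differentiating $[f,\tilde h]=0$ with respect to $u_3$ and $u_2$ gives, modulo degree six,
$$
H_2A_2=A_0\,TH_2,\qquad \dot H_2+H_2F_2+H_1A_1=A_0\,TH_1+F_0H_2 .
$$
The first equation forces $H_2=A_0A_1$. In the second we write
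$$
H_1=(\Sigma_0+F_0)A_0+A_0(\Sigma_1+F_1)+W,\qquad \Delta_n=\dot A_n-A_n\Sigma_{n+1}+\Sigma_nA_n .
$$
It becomes $A_0\,TW-WA_1=\Delta_0A_1+A_0\Delta_1$.

Here $W$ has no constant term, and
$$
\Delta_n=2\mathcal D_1(u_n,u_{n+1})-2\mathcal D_2(u_n,u_{n-1}),
$$
where $\mathcal D_1(u,v)$ and $\mathcal D_2(u,v)$ are the differences of the two sides of the two identities displayed in (I). So $W^{(2)}=0$ and $\Delta_0+\Delta_1=(T-1)W^{(4)}$. It follows that $\sum_n\Delta_n=0$ on every finitely supported sequence.

For the sequence $(\dots,0,u,v,0,\dots)$ this reads $\mathcal D_1(u,v)=\mathcal D_2(v,u)$. The left side is cubic in $u$ and the right side is linear in $u$, so both vanish. Together with the mirror argument this proves (I).

Now (2.5) applies, and the monomials in the symbol of $[f,h]^{(5)}$ have total degree between $-3$ and $3$. But $[f,h]^{(5)}=[f^{(1)},h^{(5)}-\tilde h^{(5)}]$, so this symbol is a multiple of $\Omega_5$. Hence it is zero, and Lemma 1 gives (II) and (III).

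**Sufficiency.** Assume (I)–(III), so that $[f,h]=0$. Fix $k\ge1$ and put $g^{(1)}=u_k-u_{-k}$. The polynomial $\Omega_3=-Z^{-1}\prod_{i<j}(z_iz_j-1)$ divides $\Omega_3(z_1^k,z_2^k,z_3^k)$. So there is $g^{(3)}$ that makes $[f,g^{(1)}+g^{(3)}]$ vanish in degree three.

Suppose that $d\ge5$ is odd and that $g=g^{(1)}+\dots+g^{(d-2)}$ satisfies $[f,g]=E$, where $E=[f^{(3)},g^{(d-2)}]$. From $[f,[h,g]]=[h,E]$ we see, as before, that $[h,g]$ has no terms of degree below $d$, and that
$$
[f^{(1)},[h,g]^{(d)}]=[h^{(1)},E].
$$
Lemma 2, applied to $h^{(1)}=u_2-u_{-2}$, gives $g^{(d)}$ with $[f^{(1)},g^{(d)}]=-E$. This continues the induction.

The series terminates. Bracketing with $f^{(3)}$ widens the range of lattice sites by at most one on each side, and division by $\Omega_d$ narrows it by one. So every $g^{(d)}$ depends only on $u_{-k},\dots,u_k$.

Consider next the sum of the site indices in a monomial, which is the total degree in the symbol. Bracketing $g^{(d-2)}$ with $f^{(3)}$ changes it by at most $\max(2k+1,d-2)$. Division by $\Omega_d$ lowers its maximum by $d$ and raises its minimum by $d$. For $d\ge2k+3$ its range therefore shrinks by at least four at each step, and eventually $g^{(d)}=0$.

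Finally, the bracket of two of these symmetries is a symmetry without linear part. It vanishes by the injectivity of $[f^{(1)},\cdot\,]$.

**Theorem 1.** *For arbitrary $P$ and $Q$ the following are equivalent.*

1. *The lattice* (2.1) *has a nondegenerate higher symmetry.*
2. *The identities* (I)–(III) *hold.*
3. *For every $k\ge1$ it has a polynomial symmetry in $u_{-k},\dots,u_k$ with linear part $u_k-u_{-k}$, and these symmetries commute.*

## 4 Integrable Couplings

We now solve (I)–(III) for lattices of NLS type. We call (2.1) *phase invariant* if $V=V^+\oplus V^-$ and, for $u=(q,r)$, the operators $P(u),Q(u)$ preserve $V^\pm$ and are bilinear in $q$ and $r$. We then write them as $P[q,r]$ and $Q[q,r]$. Every lattice (1.2) is phase invariant.

Two families are known. The *vector lattice* has $P[q,r]=Q[q,r]=\chi(q,r)\,1$ for a bilinear form $\chi$. The *matrix lattice*, with $q$ of size $p\times m$ and $r$ of size $m\times p$, is
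$$
\begin{aligned}
\dot q_n&=q_{n+1}(1+r_nq_n)-(1+q_nr_n)q_{n-1},\\
\dot r_n&=r_{n+1}(1+q_nr_n)-(1+r_nq_n)r_{n-1}.
\end{aligned} \tag{4.1}
$$
Both are restrictions of (2.2). For the vector lattice one uses the Clifford algebra of $\chi$, as in [8]. For (4.1) one uses off-diagonal block matrices.

An *ideal* is a subspace $I^+\oplus I^-$ that contains $P(x,y)z$ and $Q(x,y)z$ whenever it contains one of $x,y,z$. An ideal other than $0$ and $V$ makes the system triangular. If there is none, the lattice is *irreducible*. The *trace form* is
$$
\sigma(u,v)=\operatorname{tr}\bigl(P(u,v)+Q(u,v)\bigr).
$$
From now on the lattice is phase invariant and satisfies (I)–(III). We put $N=Q-P$ and $S=\frac12(P+Q)$.

**The trace form.** Let $L(x,y)=\{x,y,\cdot\}$ and $L'(x,y)=\{x,y,\cdot\}'$. Then $L(x,y)+L'(y,x)=2S(x,y)$, and (II) reads
$$
\begin{aligned}
[Q(u),L(x,y)]&=L(Q(u)x,y)-L(x,P(u)y),\\
[P(u),L'(y,x)]&=L'(P(u)y,x)-L'(y,Q(u)x).
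\end{aligned}
$$
Taking traces and subtracting, we get
$$
\sigma(Q(u)x,y)=\sigma(x,P(u)y). \tag{4.2}
$$
The trace of (I), combined with (4.2), gives
$$
\sigma(P(u)u,v)=\sigma(Q(u)u,v)=\tfrac14\,\partial_v\operatorname{tr}\bigl(P(u)^2+Q(u)^2\bigr). \tag{4.3}
$$
So $D(u)\in\ker\sigma$, and $\sigma(S(u)u,\cdot)$ is a gradient. The symmetry of second derivatives gives $\sigma(S(u,v)u,w)=\sigma(S(u,w)u,v)$. Hence
$$
\sigma(S(x,y)z,w)-\sigma(S(z,w)x,y)
$$
is skew in $x,z$. It is also symmetric in $x,y$, so it vanishes.

Put $\langle x,s\rangle=2\sigma(x,s)$ for $x\in V^+$ and $s\in V^-$. Since $D(u)\in\ker\sigma$, the form $\langle N[q,r]x,s\rangle$ is skew in $q,x$ and, by (4.2), in $r,s$. So both $N$ and $S$, and therefore both $P$ and $Q$, have the exchange symmetry
$$
\langle Q[q,r]x,s\rangle=\langle Q[x,s]q,r\rangle,\qquad \langle P[q,r]x,s\rangle=\langle P[x,s]q,r\rangle. \tag{4.4}
$$
By (4.2) and (4.4), these forms vanish when any argument lies in $\ker\sigma$. Thus $\ker\sigma$ is an ideal.

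Assume now that $\sigma$ is nondegenerate. Then $D=0$, and $V^-$ is the dual of $V^+$. On $V^-$ the operators $Q,P$ are the transposes of $P,Q$ on $V^+$. In particular $\operatorname{tr}_{V^+}(P+Q)[q,r]=\frac12\langle q,r\rangle$.

For $x,y\in V^+$, identity (I) gives
$$
Q\bigl[Q[y,r]x,r\bigr]=Q[y,r]Q[x,r],\qquad Q\bigl[P[y,r]x,r\bigr]=Q[x,r]Q[y,r], \tag{4.5}
$$
and the mirror images. The two families are distinguished by
$$
\gamma(x,r,y)=Q[y,r]x-P[x,r]y=2\{x,y,r\}. \tag{4.6}
$$

**If $\gamma\ne0$, a vector lattice splits off.** Let $\mathfrak m$ be the span of all $P(u)$ and $Q(u)$ on $V^+$. We first find a common eigenvector of $\mathfrak m$.

Let $\mathcal W$ be the span of the maps $\omega_{xy}:r\mapsto\gamma(x,r,y)$. Each $\omega\in\mathcal W$ is skew, because (4.4) gives $\langle\omega_{xy}r,r\rangle=\langle N[x,r]y,r\rangle=0$. By (4.5), $Q[\omega r,r]=P[\omega r,r]=0$. By (4.4), this says that $X\omega$ is skew for every $X\in\mathfrak m$, that is, $X\omega=\omega X^*$.

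Therefore $\operatorname{im}\omega$ is invariant under $\mathfrak m$, and
$$
(XY\omega)^*=-YX\omega\qquad (X,Y\in\mathfrak m).
$$
Consequently $[X,Y]\omega=0$ as soon as either $XY\omega$ or $[X,Y]\omega$ is skew. This occurs in two cases.

- Identity (II) for $\{x,y,r\}$ gives $N(u)\omega_{xy}=\omega_{Q(u)x,y}-\omega_{x,P(u)y}\in\mathcal W$. So $XN(u)\omega$ is skew for all $X\in\mathfrak m$.
- Identity (I) gives $[Q(u),Q(u,v)]=Q(u,N(u)v)$. Differentiating in the direction $v$, we get $[Q(u),Q(v)]\in\mathfrak m$. So $[Q(u),Q(v)]\omega$ is skew.

The operators $Q(u)$ and $N(u)$ span $\mathfrak m$. Hence $\mathfrak m$ is commutative on $\operatorname{im}\omega$, and it has a common eigenvector $x\neq0$.

Write $Q[q,r]x=\langle Xq,r\rangle x$ and $P[q,r]x=\langle Yq,r\rangle x$, with $X,Y\in\operatorname{End}V^+$. By (4.4),
$$
Q[x,s]=\langle x,s\rangle X,\qquad P[x,s]=\langle x,s\rangle Y .
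$$
It follows that $\operatorname{tr}(X+Y)=\frac12$ and, since $D=0$, that $Xx=Yx=\lambda x$ for some $\lambda$. Equations (4.5) and their mirror images become
$$
\begin{aligned}
Q[y,r]X&=\langle Xy,r\rangle X,& XQ[y,r]&=\langle Yy,r\rangle X,\\
P[y,r]Y&=\langle Yy,r\rangle Y,& YP[y,r]&=\langle Xy,r\rangle Y.
\end{aligned}
$$
Setting $y=x$ gives $X^2=\lambda X$ and $Y^2=\lambda Y$. The trace condition forces $\lambda\ne0$, so $X^2\ne0$. Computing $XQ[y,r]X$ in two ways gives $X=Y=\lambda\pi$, where $\pi$ is a nonzero projection.

Thus $P[y,r]$ and $Q[y,r]$ commute with $\pi$ and equal $\lambda\langle\pi y,r\rangle$ on its image. By (4.4), the lattice is the direct sum of a vector lattice on $\operatorname{im}\pi\oplus\operatorname{im}\pi^*$ and a lattice on $\ker\pi\oplus\ker\pi^*$. The second summand again satisfies our assumptions. By induction it remains to treat $\gamma=0$.

**If $\gamma=0$, we obtain matrix lattices.** By (4.4) the analogue of $\gamma$ on $V^-$ also vanishes. Since $D=0$, the two braces coincide. Put $J=2\{\,,\,,\}$ on $V^\pm\times V^\mp\times V^\pm$. Then $J(q,r,\cdot)$ and $J(r,q,\cdot)$ are the restrictions of $(P+Q)[q,r]$ to $V^+$ and $V^-$.

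By (II), the pairs $(Q(u),-P(u))$ and $(P(u),-Q(u))$, acting on $(V^+,V^-)$, are derivations of $J$. So is their sum, and this is the defining identity of a Jordan pair. The trace form of this pair is $\frac12\langle\,,\rangle$.

We use the following standard facts on finite-dimensional complex Jordan pairs [18].

- A pair with nondegenerate trace form is a direct sum of simple ideals.
- A simple pair is either of type $\mathrm I_{p,m}$, namely $p\times m$ matrices with $p\le m$ and $J(x,r,y)=xry+yrx$, or of type $\mathrm{II}_n$ ($n\ge5$), $\mathrm{III}_n$ ($n\ge2$), $\mathrm{IV}_n$ ($n\ge5$), V or VI.
- For a maximal idempotent $(e,e')$ of a simple pair, the space $\{x:J(e,e',x)=2x\}$ is a simple Jordan algebra under $\frac12J(x,e',y)$. In the six cases its rank and dimension are $(p,p^2)$, $(k,2k^2-k)$ with $k=[n/2]$, $(n,\frac12n(n+1))$, $(2,n)$, $(2,8)$ and $(3,27)$.

Derivations preserve the simple ideals. By (4.4) and $\gamma=0$, the lattice splits accordingly, so we may assume that the pair is simple.

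For fixed $r$, the product $x*y=Q[y,r]x$ is associative by (4.5), and $x*y+y*x=J(x,r,y)$. Take $r=e'$. The Jordan algebra above is then $e*V^+*e$. This associative algebra is simple, because its ideals are Jordan ideals. So it is a full matrix algebra, whose dimension is the square of its rank. Only type I remains.

We next determine $*$. Let $r$ have full rank. After a change of bases,
$$
r=\begin{pmatrix}1\\0\end{pmatrix},\qquad e=(1\ \ 0),\qquad V^+=\mathrm{Mat}_p\oplus U,
$$
where $U$ consists of the matrices $(0\ \ y)$. Left and right multiplication by the idempotent $e$ split $U$ as $U'\oplus U''$. Here $e*y=y$, $y*e=0$ on $U'$, and $e*y=0$, $y*e=y$ on $U''$.

*Let $p\ge2$.* A Jordan isomorphism onto $\mathrm{Mat}_p$ is an isomorphism or an anti-isomorphism [19]. Replacing $*$ by its opposite if necessary, we may assume that $*$ is the matrix product on $\mathrm{Mat}_p$.

For $y\in U''$ and $x,x'\in\mathrm{Mat}_p$ we have $x*y=0$, so $y*x=xy$. Associativity then gives $x'xy=xx'y$, which forces $y=0$. So $U=U'$, and $x*y=xry$ on all of $V^+$.

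Hence for each $r$ of full rank, the original product is either $xry$ or $yrx$. Each alternative is a linear condition on $r$, so one of them holds for all $r$.

*Let $p=1$.* Then $U=\{y:yr=0\}$. Associativity gives $U'*U'=U''*U''=0$. The space $U''*U'$ is annihilated by $e$ on both sides, so it is zero. Since $*$ is skew on $U$, we get $U*U=0$.

By (4.4), $\langle x*y-y*x,s\rangle$ is a skew form in $r,s$. We have just shown that it vanishes when $r$ annihilates $x$ and $y$, so it is a multiple of $x\wedge y$. A linear map of $\Lambda^2V^+$ that preserves every decomposable line is scalar. Therefore
$$
x*y=(1-\beta)\,yrx+\beta\,xry
$$
with a constant $\beta$. If $m\ge2$, then $e*y=\beta y$ on $U\neq0$, so $\beta$ is $0$ or $1$. If $m=1$ the two products agree.

In every case, after a transposition if necessary, $Q[q,r]x=xrq$ and $P[q,r]x=qrx$. With (4.2), this is (4.1).

**The case $P=Q$.** Here (I) gives $[Q(u),Q(v)]=0$ and $2\operatorname{tr}Q(u)^j=\sigma(u,Q(u)^{j-1}u)$. If $\sigma\equiv0$, the $Q(u)$ are commuting nilpotent operators. Their images then span a proper ideal, which is nonzero unless the lattice is linear. Also, (4.1) has $P=Q$ only for $p=m=1$, where it is a vector lattice.

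**Theorem 2.** *Let* (2.1) *be phase invariant and integrable.*

1. *If $\sigma$ is nondegenerate, then after linear changes of $q$ and $r$ the lattice is a direct sum of vector lattices and matrix lattices.*
2. *If the lattice is irreducible and $\sigma\not\equiv0$, it is a single lattice of one of these two families.*
3. *If the lattice is irreducible, nonlinear and $P=Q$, it is a vector lattice.*

*Conversely, all direct sums of vector and matrix lattices are integrable.*

We give four applications to (1.2).

**i) Scalar couplings.** Let $\Gamma_\pm=\sum g_{jk}\phi^{(j)}\bar\phi^{(k)}$. Then $Q$ acts by a scalar $\chi$ on $V^+$ and by the conjugate form $\chi^\dagger$ on $V^-$. Equation (4.5) on $V^-$ gives $(\chi-\chi^\dagger)(y,r)\,\chi^\dagger(x,r)=0$. So the lattice is integrable exactly when $g$ is Hermitian.

The sufficiency agrees with [8]. It covers the symmetric couplings of [7] and, after the substitutions $\phi^{(j)}_n\to e^{i\theta_jn}\phi_n^{(j)}$ and a change of time scale and overall phase, its bright–dark and Hirota equations. The cyclic coupling $\sum_k\phi^{(k)}\bar\phi^{(k+1)}$, as printed in §3 of [7], is not Hermitian for $l\ge3$, so it is not integrable.

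**ii) Cross-phase modulation.** Let $\Gamma_\pm=\operatorname{diag}(\chi_j)$, with $\chi_j=\sum_kg_{jk}|\phi^{(k)}|^2$ and $g$ real. Equation (4.5) gives $g_{jk}(\chi_j-\chi_k)=0$. Conversely, this condition splits the system into uncoupled vector lattices. So the lattice is integrable if and only if $g_{jk}\ne0$ implies that rows $j$ and $k$ of $g$ coincide.

**iii) Focusing or defocusing couplings.** *Suppose that the Hermitian form $\operatorname{Re}\operatorname{tr}(\Gamma_++\Gamma_-)$ is definite. Then* (1.2) *is integrable if and only if a linear change of $\phi$ splits it into uncoupled DCNS equations.*

To prove necessity, note that $\sigma$ is definite on the real subspace $r=\bar q$. For real $u$, the operator $P(u)$ is the adjoint of $Q(u)$ by (4.2). The two commute in both families, so $Q(u)$ is normal.

Every nonzero eigenvalue $\mu$ of $Q(u)$ is an eigenvalue of the self-adjoint operator $S(u)$. For a vector summand this is clear. For a matrix summand take the eigenvector $\xi\eta$, where $qr\xi=\mu\xi$ and $\eta rq=\mu\eta$. So $Q(u)$ has real spectrum and is self-adjoint, which gives $P=Q$.

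All summands are therefore vector lattices. They are the joint eigenspaces of the $Q(u)$, so they are stable under conjugation. On each of them $\chi$ is a multiple of $\sigma$ and can be brought to the form $\pm|\phi|^2$.

**iv) Continuum limits.** The formal continuum limit of (1.2) is (1.1) with $\Gamma=\Gamma_++\Gamma_-$. *Among the focusing or defocusing Fordy–Kulish equations on irreducible Hermitian symmetric spaces, only the Manakov system is the limit of an integrable lattice* (1.2).

Indeed, for such a limit the polarization of $S(u)u$ is a simple Jordan pair with definite trace form. An ideal of the lattice is an ideal of this pair, so the lattice is irreducible. A tripotent $u$ of the pair has $S(u)u=\mu u$ with $\mu\ne0$. Then (I) gives $Q(u)^2=\mu Q(u)$ and $P(u)^2=\mu P(u)$, so $\sigma(u,u)\ne0$, and Theorem 2 applies.

A vector lattice has the Manakov limit. For a matrix lattice, $\sigma$ is a multiple of the trace form of the pair, so iii) forces $p=m=1$. In particular, no integrable lattice (1.2) discretizes the matrix NLS equation with nonlinearity $\pm2\psi\psi^\dagger\psi$ when $\psi$ has at least two rows and two columns.

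## 5 The Dual Equation and the Toda Equation

For a phase-invariant lattice we introduce the two flows
$$
\begin{aligned}
\partial_tq_n&=A_nq_{n+1},& \partial_tr_n&=-B_nr_{n-1},\\
\partial_{\bar t}q_n&=-B_nq_{n-1},& \partial_{\bar t}r_n&=A_nr_{n+1}.
\end{aligned} \tag{5.1}
$$
Their sum is (2.1), and $i(\partial_t-\partial_{\bar t})$ is the dual equation. For the vector lattice they are the complex-time equations of [7], up to a phase factor. We ask when they commute.

Suppose that they do. Then the $t$-flow is a symmetry of (2.1), and its linear part is $C(z)=\operatorname{diag}(z,-z^{-1})$. The $V^+$ component of the quintic $E$ in (3.1) has degree three in $q$ and two in $r$. On its symbol, $\Lambda$ acts by
$$
z_1+z_2+z_3-z_4^{-1}-z_5^{-1}-Z,
$$
up to a permutation of the variables. The total degrees here range only from $-1$ to $5$, so the irreducible $\Omega_5$ does not divide this factor. The $V^-$ component is similar. Hence $\Omega_5$ divides $\hat E$, and the necessity argument of §3 gives (I)–(III).

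We may therefore use (2.4) to compute the commutator:
$$
\begin{aligned}
(\partial_{\bar t}\partial_t-\partial_t\partial_{\bar t})q_n={}&A_n\gamma(q_{n+1},r_{n+1},q_n)+B_n\gamma(q_n,r_{n-1},q_{n-1})\\
&-\gamma(A_nq_{n+1},r_n,q_{n-1})-\gamma(q_n,r_n,q_n).
\end{aligned} \tag{5.2}
$$
This vanishes identically exactly when $\gamma=0$. The formula for $r_n$ follows by exchanging $q\leftrightarrow r$ and $t\leftrightarrow\bar t$.

For the matrix lattice $\gamma=0$. Put $a_n=1+r_nq_n$, $b_n=r_{n-1}q_n$ and $\bar b_n=r_nq_{n-1}$. Then (5.1) gives
$$
\begin{aligned}
\partial_ta_n&=b_{n+1}a_n-a_nb_n,& \partial_{\bar t}a_n&=\bar b_{n+1}a_n-a_n\bar b_n,\\
\partial_t\bar b_n&=a_n-a_{n-1},& \partial_{\bar t}b_n&=a_n-a_{n-1}+\bar b_nb_n-b_n\bar b_n .
\end{aligned} \tag{5.3}
$$
This is the non-abelian 2-dimensional Toda equation, a connection known from [20, 21].

For the vector lattice, $\gamma(x,r,y)=\chi(y,r)x-\chi(x,r)y$. This is nonzero whenever $l\ge2$ and $\chi\neq0$. With $a_n=1+\chi(q_n,r_n)$, $b_n=\chi(q_n,r_{n-1})$ and $\bar b_n=\chi(q_{n-1},r_n)$, formula (5.2) shows that every common solution obeys
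$$
a_n\bigl[(\bar b_{n+1}-\bar b_n)q_{n+1}-(a_{n+1}-a_{n-1})q_n+(b_{n+1}-b_n)q_{n-1}\bigr]=0. \tag{5.4}
$$
For the DCNS equation this already fails at $n=0$ for small data consisting of two nonzero orthogonal vectors at sites $0$ and $1$. Hisakado noted that imposing the dual equation is a restriction. Equation (5.4) shows that for $l\ge2$ it excludes generic initial data.

**Theorem 3.** *For a phase-invariant lattice, the flows* (5.1) *commute if and only if the lattice is integrable and $\gamma$ vanishes on both $V^+$ and $V^-$. If $\sigma$ is nondegenerate, this happens exactly for direct sums of matrix lattices, and each summand then gives the Toda equation* (5.3).

## 6 Concluding Remarks

We have decided the integrability of (2.1), in the sense of higher symmetries, for every cubic coupling and every number of components. In the nondegenerate phase-invariant case only two families occur, and both have known Lax pairs [8, 9]. Compatibility with the dual equation is a sufficient condition for integrability. It is not necessary, since the DCNS equation with two or more components is integrable and violates it.

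Theorem 1 has no nondegeneracy assumption on the coupling, but the explicit list in Theorem 2 does. We have not listed the solutions of (I)–(III) that are triangular, that have $\sigma\equiv0$ with $P\ne Q$, or that lack phase invariance. Application iv) concerns the form (1.2) only, and the rational lattice of [11] shows that it fails for more general nonlinearities.
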